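\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}

\title{On Engel-like characterizations\\ of the solvable radical and the $\pi$-radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\centerline{\bf Abstract}
\medskip

By a theorem of Baer, the Engel elements of a finite group form its nilpotent radical. Bandman, Borovoi, Grunewald, Kunyavskii and Plotkin conjectured that the solvable radical has a description of the same kind. We prove that there are finitely many sequences of words $u_n(x,y)$, each obtained by iterating one fixed word, such that an element $y$ of a finite group $G$ lies in the solvable radical if and only if all these sequences reach $1$ for every $x\in G$. They can be merged into one sequence satisfying a fixed recurrence of finite order. We also prove that the $\pi$-radical has such a description by finitely many iterated words exactly when $\pi$ is finite or contains all primes.

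\medskip
\noindent{\bf Key words:} solvable radical, $\pi$-radical, Engel-like sequence, Baer--Suzuki theorem, finite simple group.

\medskip
\noindent{\bf MSC2020:} 20D25, 20F45, 20D06
}

\section*{Introduction}

For a finite group $G$ and a set $\pi$ of primes, $\R(G)$ and $\Oo_\pi(G)$ stand for the largest normal solvable subgroup and the largest normal $\pi$-subgroup of $G$. We write $a^b=b^{-1}ab$, $a^{-b}=(a^b)^{-1}$ and $[a,b]=a^{-1}a^b$. The letter $F$ always denotes the free group on $x,y$, and $Z$ denotes the normal closure of $z$ in the free group on $z,x,y$.

The Baer--Suzuki theorem \cite{Baer,Suz} grew out of the following result.

\medskip\noindent
{\bf Baer's theorem.} {\it Let $e_0=[x,y]$ and $e_{n+1}=[e_n,y]$. An element $y$ of a finite group $G$ lies in the Fitting subgroup if and only if for every $x\in G$ there is $n$ with $e_n(x,y)=1$.}
\medskip

So the nilpotent radical can be recognized in two ways: by subgroups generated by a few conjugates, and by iterating a word. The first way has been carried over to other radicals. Four conjugates suffice for the solvable radical \cite{FGG,GGKP}. For the $\pi$-radical, Yang, Revin and Vdovin \cite{YRV} showed that a number of conjugates depending only on $\pi$ suffices, and the sharp value of this number was studied by Yang, Wu, Revin and Vdovin \cite{YWRV}. Revin \cite{Revin} extended the finiteness result to all classes closed under subgroups, quotients and extensions. This paper is about the second way.

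A sequence $u_0,u_1,\dots$ of elements of $F$ will be called {\it Engel-like} if there is a word $f\in Z$ such that
$$u_{n+1}=f(u_n,x,y)\quad\text{for all }n.$$
Once such a sequence takes the value $1$ on a pair of elements, it keeps that value. For a set $\mathcal U$ of Engel-like sequences, we call $y\in G$ a {\it $\mathcal U$-Engel element} if for every $u\in\mathcal U$ and every $x\in G$ there is $n$ with $u_n(x,y)=1$.

Engel-like sequences that characterize finite solvable groups were found by Bandman, Greuel, Grunewald, Kunyavskii, Pfister and Plotkin \cite{BGGKPP} and by Bray, Wilson and Wilson \cite{BWW}. For that purpose it is enough to find one suitable pair $(x,y)$ in each minimal simple group. For the radical, one has to find a suitable $x$ for every nonidentity automorphism $y$ of every simple group. The following conjecture goes back to \cite{BBGKP}, where an analogue for Lie algebras is proved; see also the surveys \cite{GKP,BGK}. We state it in its recursive form.

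\medskip\noindent
{\bf Conjecture.} There is an Engel-like sequence $u$ such that in every finite group $G$ the $u$-Engel elements are exactly the elements of $\R(G)$.
\medskip

The closest results known to us are due to Almeida, Margolis, Steinberg and Volkov \cite{AMSV} and to Wilson \cite{Wilson}. They rest on the two-generator criterion of \cite{GKPS}. Wilson obtained a sequence of words in two variables that characterizes $\R(G)$, but his sequence is not produced by iterating a word. Our main result is that iteration does suffice.

\begin{Theo}\label{main}
There is a finite set $\mathcal U$ of Engel-like sequences such that in every finite group $G$ the $\mathcal U$-Engel elements are exactly the elements of $\R(G)$.
\end{Theo}

If each term may depend on several preceding terms, one sequence is enough.

\begin{Cor}\label{single}
There are an integer $d$, a word $f$ and a sequence $w_n\in F$ with
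$$w_{n+d}=f(w_n,\dots,w_{n+d-1},x,y)\quad\text{for all }n,$$
such that an element $y$ of a finite group $G$ lies in $\R(G)$ if and only if, for every $x\in G$, we have $w_n(x,y)=1$ for all large $n$.
\end{Cor}

\begin{Cor}\label{linear}
Theorem~{\rm\ref{main}} holds, with the same $\mathcal U$, for all linear groups over fields.
\end{Cor}

The same method settles the corresponding question for the $\pi$-radical.

\begin{Theo}\label{pi}
Let $\pi$ be a set of primes. A finite set $\mathcal U$ of Engel-like sequences such that $\Oo_\pi(G)$ is the set of $\mathcal U$-Engel elements of every finite group $G$ exists if and only if $\pi$ is finite or contains all primes. For finite $\pi$ there are words $v_1,\dots,v_k\in F$ such that, in every finite group $G$,
$$\Oo_\pi(G)=\{y\in G\mid v_i(x,y)\text{ is a $\pi$-element for all $i$ and all }x\in G\}.$$
\end{Theo}

Theorem~\ref{main} falls short of the conjecture in one respect: we do not show that $\mathcal U$ can consist of a single sequence. Also, we do not write $\mathcal U$ down, since finitely many simple groups are handled by an existence argument. The proofs use the classification of finite simple groups.

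\section{Preliminary results}

\subsection{Reduction to almost simple groups and general lemmas}

We call an Engel-like sequence {\it descending} if $u_0\in F'$ and $f\in Z'$. For such a sequence and $y\in\R(G)$, the element $u_n(x,y)$ lies in the $n$th derived subgroup of $\R(G)$. So all elements of $\R(G)$ are $u$-Engel, and our task is to exclude the other elements.

A sequence $u$ {\it detects} a pair $(a,b)$ of elements of a group if $u_n(a,b)\ne1$ for all $n$. A family of pairs is {\it detectable} if there are finitely many descending sequences such that each pair is detected by one of them. A class of pairs $(G,y)$ with $y\in G$ is {\it recognizable} if one can choose $x\in G$ for each of them so that the pairs $(x,y)$ form a detectable family. For a nonabelian simple group $L$ and $1\neq y\in\Aut(L)$ we write $(L,y)$ in place of $(\la L,y\ra,y)$.

Substituting two words of $F$ for $x$ and $y$ in a descending sequence gives a descending sequence. Hence the following rules hold; we use them without further mention.
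\begin{itemize}
\item A finite union of detectable families is detectable.
\item Fix a detectable family $\mathcal D$ and finitely many pairs of words $(v,v')$. The pairs $(a,b)$ for which some $(v(a,b),v'(a,b))$ has a homomorphic image in $\mathcal D$ form a detectable family.
\end{itemize}

The idea of using fixed points of a word map comes from \cite{BW,BGGKPP}.

\begin{Lemma}\label{perfect}
Let $\Gamma=\la a,b\ra$ be any group, and let $g\in\Gamma$ have perfect normal closure. Then one descending sequence detects the image of $(a,b)$ under every homomorphism that does not kill $g$. In particular, the pairs generating nonsolvable groups of bounded order form a detectable family.
\end{Lemma}

\begin{proof}
We have $g=f(g,a,b)$ for some $f\in Z'$, and $g=u_0(a,b)$ for some $u_0\in F'$. Then $u_n(a,b)=g$ for all $n$. If $\Gamma$ is finite and nonsolvable, let $N$ be minimal among its nonsolvable normal subgroups and take $g\in N\setminus\R(N)$.
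\end{proof}

\begin{Lemma}\label{BWW} {\rm\cite{BWW}}
Every finite nonsolvable group contains a pair detected by the descending sequence
$$s_0=[x^{-y},x],\qquad s_{n+1}=[s_n^{-y},s_n].$$
\end{Lemma}

\begin{Lemma}\label{GK} {\rm\cite{GK}}
If $L$ is a finite nonabelian simple group and $1\ne y\in\Aut(L)$, then $L\leq\la x,y\ra$ for some $x\in L$.
\end{Lemma}

By Lemmas~\ref{perfect} and~\ref{GK}, any finite set of pairs $(L,y)$ is recognizable.

Fix a number $M$, and call a finite simple group {\it large} if it is nonabelian of order greater than $M$. In the proof of Theorem~\ref{main} we take $M=1$. A pair $(L,y)$ with $L$ large is {\it minimal} if $y$ acts trivially on every proper $y$-invariant section of $L$ that is a direct product of large simple groups.

\begin{Lemma}\label{red}
Let $y\in G$ act nontrivially on a $y$-invariant section $S$ of a finite group $G$, where $S$ is a direct product of large simple groups. If $|S|$ is as small as possible, then one of the following holds.
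\begin{itemize}
\item[$(1)$] $S$ is simple and forms a minimal pair with the automorphism induced by~$y$.
\item[$(2)$] $S$ has a simple factor $L$ such that every pair of elements of $L$ is the projection of $(x,x^y)$ for some $x\in S$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $y$ normalizes every simple factor, then (1) holds. If $y$ moves a factor $L$ and $a,b\in L$, take $x=ab^{y^{-1}}$.
\end{proof}

The next lemma is a variant of \cite[Lemma~15]{GL}.

\begin{Lemma}\label{Zstar}
If $y^2=1$ and $C_L(y)$ is almost simple with large socle, then $(L,y)$ is not minimal.
\end{Lemma}

\begin{proof}
By Glauberman's $Z^*$-theorem \cite{Gl}, $y$ commutes with an $L$-conjugate $y'\ne y$. Then $y'=yt$ with $1\neq t\in C_L(y)$, so $y'$ normalizes the socle of $C_L(y)$ and acts on it nontrivially.
\end{proof}

\subsection{Groups of Lie type of rank one}

For standard facts on groups of Lie type and their automorphisms we refer to \cite{GLS3}. Throughout, $q$ is a power of the prime $p$.

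Let $L$ be one of $L_2(q)$, $U_3(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$. It acts doubly transitively on its Borel subgroups, which we call {\it points}, and $\Aut(L)$ acts faithfully on them. The group $U_P=\Oo_p(L_P)$ is regular on the points other than $P$, and $L_P/U_P$ is cyclic. For $P\ne Q$ let $T(P,Q)$ be the stabilizer of $P$ and $Q$ in $L$; if $L=U_3(q)$, take instead their stabilizer in $\la \mathrm Z(U_P),\mathrm Z(U_Q)\ra\cong\SL_2(q)$. This group is cyclic of order $q-1$ or $(q-1)/2$, and for large $q$ its generators fix no third point.

Let $y\in\Aut(L)$ and $Q=P^y\ne P$. Since $U_Q$ is transitive on the points other than~$Q$,
\begin{equation}\label{nu}
y=nu,\quad u\in U_Q,\quad n\text{ interchanges $P$ and $Q$},\quad h^n=h^{-p^i}\text{ for }h\in T(P,Q),
\end{equation}
where $1\leq p^i<q$ is determined by the field part of $y$. If $y^2\neq1$, we can choose $P$ so that $P$, $Q$, $Q^y$ are distinct. Let $x$ generate $T(P,Q)$, with $q$ large. Then $x^y$ fixes $Q$ and moves $P$, whence
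\begin{equation}\label{borel}
1\ne[x,x^y]\in U_Q .
\end{equation}

We need three detectable families.

\begin{Lemma}\label{transv}
One can choose $c_q\in\F_q^*$ for every odd $q\geq5$ so that the pairs $(a,b)$ of transvections of a plane with $\tr ab=2-c_q^2$, taken modulo scalars, form a detectable family.
\end{Lemma}

\begin{proof}
Put $u(\lambda)=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ and $l(\lambda)=\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)$. If $\tr ab=2+t$ and $t\ne0$, then $a=u(1)$ and $b=l(t)$ in a suitable basis.

For $p\geq5$ take $c_q=1/6$, and consider $\Gamma=\la u(1),l(-1/36)\ra\leq\SL_2(\mathbb Q)$. It contains the monomial matrices $u(\lambda)l(-\lambda^{-1})u(\lambda)$ for $\lambda=1,2,3$, and hence $\mathrm{diag}(2,1/2)$ and $\mathrm{diag}(3,1/3)$. Taking commutators with these, we see that $\Gamma'$ contains the third and eighth powers of both generators. So $\Gamma$ is perfect, and Lemma~\ref{perfect} applies with $g=[a,b]$.

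For $p=3$ choose a subfield $\F_{3^\ell}\subseteq\F_q$ with $\ell$ prime, and $c_q\in\F_{3^\ell}$ with $t=-c_q^2\notin\F_3$. If $\ell\leq3$, then $\la a,b\ra$ has bounded order and is nonsolvable by Dickson's theorem \cite[Theorem~2.8.4]{Gor}, so Lemma~\ref{perfect} applies.

Let $\ell\geq5$. Modulo $Z'$ and the relation $x^3=1$, the word $(xx^z)^3$ equals $z^{(1-x)(1+x+x^2)}=1$. So there is $f\in Z'$ that coincides with $(xx^z)^3$ whenever $x^3=1$. Put $u_0=[x,y]$. If $z\in\SL_2(q)$ has lower left entry $\gamma$, then $aa^z$ has lower left entry $-\gamma^2$ and trace $2-\gamma^2$. So the lower left entry of $(aa^z)^3$ is
$$-\gamma^2\big((2-\gamma^2)^2-1\big)=\gamma^4-\gamma^6.$$
If this lies in $\F_3$, then $\gamma^2$ has degree at most $3$ over $\F_3$. Hence $\gamma\mapsto\gamma^4-\gamma^6$ maps $\F_{3^\ell}\setminus\F_3$ into itself. The lower left entry $-t^2$ of $u_0(a,b)$ lies in this set, so no $u_n(a,b)$ is scalar.
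\end{proof}

\begin{Lemma}\label{curve}
The pairs $(\PGL_2(q),y)$, where $q$ is odd and sufficiently large and $y$ is an involution, form a recognizable class.
\end{Lemma}

\begin{proof}
Put $g=x[x^2,(x^y)^2]$, and let $N$ be the normal closure of $x^2$ in $\la x,y\mid g^2=1\ra$. As $g\equiv x$ modulo $N'$, we have $x^2\in N'$, so $N$ is perfect. By Lemma~\ref{perfect} it suffices to find $x\in\PGL_2(q)$ with $\tr g=0$ and $x^2\ne1$.

Over the algebraic closure, scale $x$ and $y$ to have determinant $1$. Put $m=x^y$, $A=(\tr x)^2$ and $B=(\tr xy)^2$. Since $y^{-1}=-y$, we have $\tr xm=2-B$. The usual trace identities give
$$\tr[x,m]-2=B(A+B-4),\qquad \tr[x,m^2]-2=A\,(\tr[x,m]-2).$$
Now $g=x^{-1}(x^2)^{m^2}$ and $x^2=(\tr x)x-1$, so
$$\tr g=(\tr x)\big(\tr[x,m^2]-1\big)=(\tr x)\big(1+AB(A+B-4)\big).$$

Let $d$ be the determinant of a matrix over $\F_q$ representing $y$. The cubic $\varphi(D)=(4D-1)^2-4D^3$ has a nonzero root of odd multiplicity, so $\varphi(d\mu^2)$ is not a constant multiple of a square in $\F_q[\mu]$. By Weil's bound \cite[Theorem~5.41]{LN}, for large $q$ there is $D=d\mu^2\neq0$ such that $\varphi(D)$ is a square in $\F_q$. Hence there are $A,B\in\F_q^*$ with $AB=D$ and $A+B-4=-1/D$.

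The class of an involution of $\PGL_2(q)$ is determined by its determinant modulo squares, so we may take $y=\left(\begin{smallmatrix}0&1\\-D&0\end{smallmatrix}\right)$. A quadratic polynomial takes $(q+1)/2$ values on $\F_q$, so the equation $\alpha(A-\alpha)-D\beta(1+\beta)=A$ has a solution. The matrix
$$x=\begin{pmatrix}\alpha&\beta\\ D(1+\beta)&A-\alpha\end{pmatrix}$$
satisfies $\tr x=\det x=A$ and $\tr xy=D$. After scaling, it has the required invariants $A$ and $B$, so $\tr g=0$. Finally, $x^2$ is not scalar, because $\tr x\neq0$ and $\tr xy\neq0$.
\end{proof}

The existence of one detected pair in the following groups is part of Lemma~\ref{BWW}. We need to know that there are many.

\begin{Lemma}\label{even}
Let $L$ be $L_2(q)$ or ${}^2B_2(q)$ with $q$ even. Let $a,z\in L$, where $a$ is an involution and $\la a,z\ra$ is nonsolvable. Then $\la a,[z^{-a},z]\ra$ is nonsolvable. Consequently the sequence $s$ detects $(z,a)$.
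\end{Lemma}

\begin{proof}
We use the following facts \cite{Suz62,Hup}. An involution fixes exactly one point $P$ and is central in $U_P$. An element interchanging two points is an involution. A solvable subgroup fixing no point lies in $N_L(T)$, where $T$ is cyclic of odd order, $T$ is the centralizer of each of its nonidentity elements, $|N_L(T):T|$ is $2$ or $4$, and all involutions of $N_L(T)$ invert $T$.

Put $k=az$, $b=a^k$, $c=a^{k^{-1}}$ and $h=bc$. Then $h^{-1}=[z^{-a},z]$. Let $P$ be the point fixed by $a$. As $\la a,k\ra$ is nonsolvable, $k$ moves $P$ and is not an involution. So $k=nu$, where $n$ is an involution interchanging $P$ with $Q=P^{k^{-1}}$, and $1\ne u\in U_P$. It follows that $c=a^n$ and $b=c^u$.

The involutions $c$ and $b$ fix the distinct points $Q$ and $Q^u$. So no involution commutes with both, and $h$ has odd order greater than $1$. Moreover $P^b=(P^c)^u\neq P^c$, so $h$ moves $P$.

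Suppose that $\la a,h\ra$ is solvable. It fixes no point, so it lies in $N_L(T)$ with $T=C_L(h)$. The involutions $b,c$ invert $h$, so they too lie in $N_L(T)$. Thus $ca$ and $(ca)^k=ab$ are nonidentity elements of $T$. Hence $k$ normalizes $T$ and $\la a,k\ra$ is solvable, a contradiction.
\end{proof}

The next lemma and Lemma~\ref{position} are proved by computing the trace of a Hecke operator modulo $p$. Counting by such traces is familiar from \cite{DL}; the reduction modulo $p$ was suggested by Gow's work \cite{Gow}.

\begin{Lemma}\label{values}
Let $V$ be a symplectic plane over $\F_q$ or a unitary space of dimension $3$ over $\F_{q^2}$. Let $g$ be a $\sigma$-semilinear map with $(ug,vg)=(u,v)^\sigma$ for all $u,v$. If the number of isotropic points fixed by $g$ is not congruent to $1$ modulo $p$, then $(v,vg)$ takes every nonzero value on isotropic vectors $v$.
\end{Lemma}

\begin{proof}
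Consider matrices over $\F_p$ indexed by the nonzero isotropic vectors. For $c\ne0$ let $A_c$ be the matrix of the relation $(u,v)=c$, and let $Y$ be the matrix of $g$. The $(u,u')$-entry of $A_cA_{c'}$ counts the isotropic $v$ with $(u,v)=c$ and $(v,u')=c'$. This number is $1$ or $q+1$ if $u,u'$ are independent, and is $0$, $q$ or $q^3$ otherwise. So a product of two or more matrices $A_c$ does not depend on the subscripts.

Let $N(c)$ be the number of isotropic $v$ with $(v,vg)=c$. We have $Y^{-1}A_cY=A_{c^\sigma}$, and $\tr X=\tr X^p$ for every square matrix $X$ over $\F_p$. Hence, modulo $p$,
$$N(c)=\tr\big(A_cY^{-1}\big)=\tr\big((A_cY^{-1})^p\big)=\tr\big(A_1^pY^{-p}\big),$$
which does not depend on $c$. Distinct isotropic points of $V$ are never orthogonal. Summing over $c\ne0$, we therefore find that $N(c)$ is congruent to the number of isotropic points moved by $g$. By hypothesis this number is prime to $p$.
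\end{proof}

\subsection{Groups of Lie type of higher rank}

Let $L$ be a simple group of Lie type whose building has Coxeter system $(W,S)$ of rank $|S|\geq2$. We use the terminology of \cite{AB}. Write $d$ for the Weyl distance between chambers, $w_J$ for the longest element of $W_J$, and $w_0=w_S$. An automorphism $y$ of $L$ induces a symmetry $\delta$ of the Coxeter diagram, and $d(C^y,D^y)=\delta(d(C,D))$. We call $y$ {\it elliptic} if it stabilizes no proper residue, that is, normalizes no proper parabolic subgroup. We call $w\in W$ {\it full} if it lies in no $W_J$ with $\delta(J)=J\ne S$.

\begin{Lemma}\label{dichotomy}
Apart from finitely many groups $L$, depending on $M$, every minimal pair $(L,y)$ with $|S|\geq2$ has one of the following properties:
\begin{itemize}
\item[$(1)$] $y$ is elliptic;
\item[$(2)$] $|S|=2$, and $y^2$ acts nontrivially on a $y^2$-invariant section $L_2(q)$ of $L$.
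\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $q$ or $|S|$ is large. Suppose that $y$ is not elliptic. Take a minimal $y$-invariant residue, and let $I\ne S$ be its type. If $I\subseteq J=\delta(J)\ne S$, then $y$ stabilizes the residue of type $J$ containing it. This is a product of buildings, one for each component of $J$. Call a component large if the corresponding Levi factor is a large simple group modulo its centre. By minimality of the pair,
\begin{itemize}
\item[$(*)$] $y$ preserves each large factor of this residue and fixes all its chambers.
\end{itemize}
By the choice of $I$, no node of $I$ lies in a large component of such a set $J$.

If $q$ is large, all components are large, so $I=\varnothing$. Suppose that $|S|$ is large. The components of $I$ have bounded rank, so for any node $i$ there is a node $j\notin I$ such that both $j$ and $\delta(j)$ are far from $i$ in the diagram. Then $i$ lies in a large component of $J=S\setminus\{j,\delta(j)\}$. Again $I=\varnothing$. Thus $y$ fixes a chamber.

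If $\delta$ is not transitive on $S$, then in both cases every node lies in a large component of some $J=\delta(J)\ne S$. By $(*)$, $y$ fixes all neighbours of every fixed chamber. Hence $y=1$, which is false.

So $|S|=2$, $\delta\ne1$, and $L$ is $L_3(q)$, $S_4(q)$ with $p=2$, or $G_2(q)$ with $p=3$. If $y^2=1$, then $C_L(y)$ is almost simple with socle $L_2(q)$, $U_3(\sqrt q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, contrary to Lemma~\ref{Zstar}. So $y^2\ne1$. It preserves types and fixes a chamber, so it fixes some chamber and moves an adjacent one. It therefore acts nontrivially on an invariant panel, which gives (2).
\end{proof}

\begin{Lemma}\label{position}
If $y$ is elliptic and $w$ is full, then $d(C,C^y)=w$ for some chamber~$C$.
\end{Lemma}

\begin{proof}
Consider matrices over $\F_p$ indexed by chambers. Let $A_w$ be the matrix of the relation $d(C,D)=w$, and let $Y$ be the matrix of $y$. Then $Y^{-1}A_wY=A_{\delta(w)}$. The number of chambers in a panel is $1$ modulo $p$. So for $s\in S$ we have $A_vA_s=A_{vs}$ if $vs$ is longer than $v$, and $A_vA_s=-A_v$ otherwise. If $w$ is full, it follows that
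$$(A_wY^{-1})^e=A_wA_{\delta(w)}\cdots A_{\delta^{e-1}(w)}Y^{-e}=\pm A_{w_0}Y^{-e}$$
for all large $e$. Let $N(w)$ be the number of chambers $C$ with $d(C,C^y)=w$. Then $N(w)=\tr(A_wY^{-1})$ modulo $p$. Taking $e$ to be a large power of $p$, we see that the numbers $N(w)$ with $w$ full are congruent to each other up to sign.

As $y$ is elliptic, $N(w)=0$ when $w$ is not full. The sum of all $N(w)$ is the number of chambers, which is $1$ modulo $p$. So $N(w)$ is prime to $p$ for every full $w$.
\end{proof}

Call a residue $R$ {\it free} if the projections of $R^{y^{-1}}$ and $R^y$ onto $R$ are single chambers $C_1$ and $C_2$ which are opposite in $R$. In this situation let $Q$ be the stabilizer of $R$ in $L$, and let $g\mapsto\bar g$ denote the action of $Q$ on $R$. Let $U_i$ be the unipotent radical of the stabilizer of $C_i$ in $\overline Q$. The point of the definition is that $x$ and $x^y$ behave on $R$ like independent variables.

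\begin{Lemma}\label{independent}
Let $R$ be free, $u_1\in U_1$ and $u_2\in U_2$. Then there is $x\in Q\cap Q^{y^{-1}}$ with $\bar x=u_1$ and $\overline{x^y}=u_2$.
\end{Lemma}

\begin{proof}
Let $R^*$ be a residue with stabilizer $Q^*$. The stabilizer of the projection of $R^*$ onto $R$ is $(Q\cap Q^*)\Oo_p(Q)$, and its unipotent radical is $(Q\cap\Oo_p(Q^*))\Oo_p(Q)$; see \cite[\S2.8]{Carter}. So we can choose $x_1\in Q\cap\Oo_p(Q)^{y^{-1}}$ with $\bar x_1=u_1$, and $x_2$ with $x_2^y\in Q\cap \Oo_p(Q)^y$ and $\overline{x_2^y}=u_2$. Both $x_1^y$ and $x_2$ lie in $\Oo_p(Q)$, which acts trivially on $R$. Take $x=x_1x_2$.
\end{proof}

\begin{Lemma}\label{free}
Let $y$ be elliptic.
\begin{itemize}
\item[$(1)$] There is a free panel with $L_2(q')\leq\overline Q\leq\PGL_2(q')$, where $q'\in\{q,q^2,q^3\}$.
\item[$(2)$] If $|S|$ is large enough in terms of $m$, there is a free residue of type $A_m$.
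\end{itemize}
\end{Lemma}

\begin{proof}
Let $J\subset S$ and $K=\delta(J)$. Suppose that $v$ is the shortest element of $W_JvW_K$, that $W_J\cap vW_Kv^{-1}=1$, and that $w_Jv$ is full. We claim that there is a free residue of type $J$.

By Lemma~\ref{position}, choose $C$ with $d(C,C^y)=w_Jv$, and let $R$ be its residue of type $J$. By the assumptions on $v$, the projections of $R$ and $R^y$ onto each other are single chambers; they form the only pair of chambers of $R\times R^y$ at distance $v$. There is $C_2\in R$ with $d(C,C_2)=w_J$ and $d(C_2,C^y)=v$. So $R^y$ projects onto $C_2$, and $R$ projects onto $C^y$. Applying $y^{-1}$, we see that $R^{y^{-1}}$ projects onto $C$, which is opposite $C_2$ in $R$. This proves the claim.

(1) Every diagram of rank at least $2$ has an end node $s$ whose panels are of the required kind. Put $J=\{s\}$. If $S=\{s,\delta(s)\}$, take $v=1$. Otherwise choose a node $t\notin\{s,\delta(s)\}$. Let $w=sv$ be a product of all elements of $S$, beginning with $s$, in which every node other than $t$ precedes its neighbour in the direction of $t$. The only right descent of $w$ is $t$. Hence $\delta(s)$ is not a right descent of $v$, and $sv\ne v\delta(s)$. So $v$ satisfies the assumptions.

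(2) The group $W$ is of classical type. Let $J$ consist of $m$ consecutive nodes away from the ends of the diagram, and write $\Phi_J$ for its root subsystem. Then $w_0\Phi_J=\Phi_{J'}$ for an interval $J'$. An element $g\in W$ of length bounded in terms of $m$ shifts $K$ along the diagram to an interval disjoint from $J'$. Thus $\Phi_J\cap w_0g\Phi_K=\varnothing$.

Let $v$ be the shortest element of $W_Jw_0gW_K$. Then $W_J\cap vW_Kv^{-1}=1$, and the difference between the lengths of $w_0$ and $v$ is bounded in terms of $m$. A proper parabolic subsystem misses at least $|S|$ positive roots, so $w_Jv$ is full when $|S|$ is large.
\end{proof}

\section{Proof of the main theorem}

We first treat the groups of Lie type of rank one. We then reduce the theorem to minimal pairs and dispose of the alternating and sporadic groups. The groups of higher rank are handled last, by means of free residues. In this section $M=1$. Since any finite set of pairs $(L,y)$ is recognizable, we may discard finitely many simple groups whenever we wish.

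\subsection{The cases of small rank}

In this subsection we assume that $q$ is large.

\begin{Lemma}\label{MainEven}
The minimal pairs $(L,y)$, where $q$ is even and $L$ is $L_2(q)$, $U_3(q)$ or ${}^2B_2(q)$, form a recognizable class.
\end{Lemma}

\begin{proof}
Let $y^2=1$. If $L=U_3(q)$, then $y$ stabilizes the nondegenerate plane spanned by any two points $P\ne P^y$ and acts nontrivially on the corresponding $L_2(q)$, contrary to minimality. Field involutions of $L_2(q)$ are excluded by Lemma~\ref{Zstar}. So $L$ is $L_2(q)$ or ${}^2B_2(q)$ and $y\in L$. Now Lemmas~\ref{GK} and~\ref{even} apply.

Let $y^2\ne1$, and take $P$, $Q$ and $x$ as in (\ref{borel}). The exponent of $U_Q$ divides $4$, and its involutions are central. So one of $[x,x^y]$ and $[x,x^y]^2$ is an involution $a\in \mathrm Z(U_Q)$. Put $b=a^{y^{-1}}\in \mathrm Z(U_P)$ and $z=x^b$. The elements $a,b,x$ lie in a subgroup $H$ to which Lemma~\ref{even} applies: $H=\la \mathrm Z(U_P),\mathrm Z(U_Q)\ra$ if $L$ is unitary, and $H=L$ otherwise.

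The element $z$ has odd order and fixes exactly the points $P$ and $Q^b$, whereas $a$ and $a^x$ fix only $Q$. So if $\la a,z\ra$ is solvable, then $a$ inverts $z$ and maps $P$ to $Q^b$. The same holds for $a^x$. But $a$ and $a^x$ are distinct elements of $U_Q$, so they cannot both map $P$ to $Q^b$. By Lemma~\ref{even}, the sequence $s$ detects $(z,a)$ or $(z,a^x)$. In all, four pairs of words in $x,y$ have been used.
\end{proof}

\begin{Lemma}\label{MainL2}
The class of all pairs $(L_2(q),y)$, minimal or not, is recognizable.
\end{Lemma}

\begin{proof}
A section of $L_2(q)$ that is a direct product of nonabelian simple groups is again of the form $L_2(q')$. So it suffices to consider minimal pairs, and by Lemma~\ref{MainEven} we may assume that $q$ is odd. By Lemmas~\ref{Zstar} and~\ref{curve} we may assume that $y$ is not an involution outside $L$.

Put $g=y$ if $y\in L$, and $g=y^2$ otherwise. Then $g\neq1$, and $g$ is induced by a semilinear map of the symplectic plane whose multiplier is a square. After scaling, $(ug,vg)=(u,v)^\sigma$. For the transvection $x\colon u\mapsto u+\lambda(u,v)v$ we have
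$$\tr xx^g=2-\lambda\lambda^\sigma(v,vg)^2.$$
By Lemma~\ref{transv} it suffices to make this equal to $2-c_q^2$. If $\sigma$ has odd order, then $\lambda\lambda^\sigma$ runs over all nonzero squares, and we may take any $v$ with $(v,vg)\ne0$.

Let $\sigma$ have even order, and let $j$ be the involution in $\la g\ra$. If $j\notin\PGL_2(q)$, then $C_L(j)'\cong L_2(\sqrt q)$. The centralizer of this group in $\Aut(L)$ is $\la j\ra$, so $y$ acts on it nontrivially, contrary to minimality. Thus $j\in\PGL_2(q)$, and $j$ fixes $0$ or $2$ points. These are permuted by $y$, so $g=y^2$ fixes exactly $0$ or $2$ points. By Lemma~\ref{values} we can take $\lambda=1$ and $(v,vg)=c_q$.
\end{proof}

\begin{Lemma}\label{MainU3}
The minimal pairs $(U_3(q),y)$ with $q$ odd form a recognizable class.
\end{Lemma}

\begin{proof}
Represent $y$ by a semilinear map with $(uy,vy)=(u,v)^\sigma$. Write $\bar\lambda=\lambda^q$ and $N(\lambda)=\lambda\bar\lambda$. Let $x$ be the transvection $u\mapsto u+\lambda(u,v)v$, where $v$ is isotropic and $\bar\lambda=-\lambda\ne0$. If $(v,vy)\neq0$, then $x$ and $x^y$ act on the plane $\la v,vy\ra$ as transvections whose product has trace $2+t$, where
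$$t=\lambda\lambda^\sigma N\big((v,vy)\big)\in\F_q^*.$$
By Lemma~\ref{transv} we are done whenever $t=-c_q^2$ is attained. If $y$ fixes no point, it is attained by Lemma~\ref{values}.

Suppose that $y$ fixes two points. By minimality it acts trivially on the group $L_2(q)$ of the plane they span. Then $y^2=1$, or $y^2$ is a pseudoreflection. An involution or a pseudoreflection $g$ stabilizes the plane spanned by any two points $P\ne P^g$ and acts nontrivially on its group $L_2(q)$. So Lemma~\ref{MainL2} applies to $y$ or to $y^2$.

Suppose that $y$ fixes exactly one point $P$. We claim that $y$ is a $p$-element. Otherwise take $j\in\la y\ra$ of prime order different from $p$. By coprime action on $U_P$, the element $j$ fixes a second point. Since $y$ moves that point, $j$ fixes at least three points, and so $C_{U_P}(j)\ne1$. Hence $j$ is a pseudoreflection, a graph automorphism or a field automorphism. So $\Oo^{p'}(C_L(j))$ is a quasisimple group of rank one, whose Sylow $p$-subgroups correspond to the fixed points of $j$. Thus $y$ acts on it nontrivially, contrary to minimality. This proves the claim.

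A unipotent element of $L$ lies in a subgroup $\SL_2(q)$ or $\Omega_3(q)$, so $\sigma\ne1$ by minimality. Thus $\sigma$ has odd order at least $3$. Choose $\theta\ne0$ with $\bar\theta=-\theta$ and $\theta^\sigma=\theta$. We may assume that the form is $u_1\bar v_3+u_2\bar v_2+u_3\bar v_1$ and that $y$ is $\sigma$ followed by an upper unitriangular matrix. Consider the isotropic vectors
$$v=\big(1,\ \beta,\ -N(\beta)/2+\theta\gamma\big),\qquad\beta\in\F_{q^2},\quad\gamma\in\F_q.$$
The second coordinate of $vy$ is $\beta'=\beta^\sigma+\beta_0$ for a constant $\beta_0$. Fix $\beta$ with $\beta'\ne\beta$. Then
$$(v,vy)=a+\theta b,\qquad a=-N(\beta-\beta')/2\neq0,\qquad b=\gamma-\gamma^\sigma+\gamma_0,$$
where $\gamma_0\in\F_q$ does not depend on $\gamma$. So $b$ runs over a coset of an additive subgroup of $\F_q$ of order at least $q^{2/3}$.

Expand the indicator function of this coset in additive characters. Weil's bound for mixed character sums \cite[Ch.~II, Theorem~2G]{Schmidt} shows that the sum over the coset of the quadratic character of $a^2-\theta^2b^2$ has absolute value at most $2\sqrt q<q^{2/3}$. Hence $N((v,vy))$ takes both square and nonsquare values. Multiplying $\lambda$ by elements of $\F_q^*$ multiplies $t$ by arbitrary nonzero squares. So $t$ takes every value in $\F_q^*$.
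\end{proof}

\begin{Lemma}\label{MainRee}
The pairs $({}^2G_2(q),y)$ form a recognizable class.
\end{Lemma}

\begin{proof}
Take $P$, $Q$ and $n$ as in (\ref{nu}), and put $T=T(P,Q)$. This group has order $q-1\equiv2\pmod4$ and acts regularly on the nonidentity elements of $\mathrm Z(U_Q)$; see \cite{Ward}. In particular, its involution inverts $\mathrm Z(U_Q)$.

The subgroup ${}^2G_2(3)'\cong L_2(8)$ is generated by two elements $a,b$ of order $3$. They are cubes of elements of order $9$, so they are central in Sylow $3$-subgroups of $L$. By double transitivity we may assume that $a\in \mathrm Z(U_P)$ and $b\in \mathrm Z(U_Q)$.

For $x=a^h$ with $h\in T$ we have $x^y=x^n$, so $(x,x^y)$ is conjugate to $\big(a,(a^n)^{h^{-1-3^i}}\big)$. Field automorphisms of $L$ have odd order, so $h^{-1-3^i}$ runs over the subgroup of index $2$ in $T$. Hence $h$ can be chosen so that the second entry is $b$ or $b^{-1}$. Then $\la x,x^y\ra\cong L_2(8)$, and Lemma~\ref{perfect} applies.
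\end{proof}

\subsection{Proof of Theorem~\ref{main}: structure and general remarks}

We must show that the class of all pairs $(G,y)$ with $G$ finite and $y\notin\R(G)$ is recognizable. The descending sequences which witness this then form the set $\mathcal U$.

Such an element $y$ acts nontrivially on the socle of $G/\R(G)$, so Lemma~\ref{red} applies. Its case (2) is settled by Lemma~\ref{BWW}. It remains to consider minimal pairs $(L,y)$, and we may discard the sporadic groups.

Let $L=A_n$ with $n\geq7$. Take a point $i$ moved by $y$ and a point $j\notin\{i,i^y\}$. Let $x$ be a $5$-cycle whose support contains $i$, $j$ and $j^y$, but not $i^y$. The supports of $x$ and $x^y$ are distinct and intersect. So $\la x,x^y\ra$ is a transitive group of degree $6$, $7$, $8$ or $9$ containing a $5$-cycle. It is primitive, and it is nonsolvable because the affine groups of these degrees have order prime to $5$. Lemma~\ref{perfect} applies.

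In view of Lemmas~\ref{MainEven}--\ref{MainRee}, only groups of Lie type of rank at least $2$ remain. In case (2) of Lemma~\ref{dichotomy} we apply Lemma~\ref{MainL2} to $y^2$. So we may assume that $y$ is elliptic.

\subsection{Elliptic automorphisms}

Suppose first that $q\leq5$. We may assume that the rank is large. By Lemma~\ref{free}(2) there is a free residue of type $A_2$. The upper unipotent Jordan block and its transpose generate $\SL_3(\mathbb Z)$ \cite{GT}, and hence $\SL_3(p)$. By Lemma~\ref{independent} we can choose $x$ with $\la\bar x,\overline{x^y}\ra\cong L_3(p)$. As $p\leq5$, Lemma~\ref{perfect} applies.

Now let $q>5$, and take a free panel $R$ as in Lemma~\ref{free}(1). If $q$ is odd, then by Lemma~\ref{independent} we can choose $x$ so that $(\bar x,\overline{x^y})$ belongs to the family of Lemma~\ref{transv}.

Let $q$ be even. Take an apartment containing chambers of $R$ and of $R^{y^{-1}}$. Let $\pm\alpha$ and $\pm\beta$ be the roots whose walls pass through these two panels. The walls are distinct, since one panel projects onto a single chamber of the other. Thus $\alpha$ and $\beta$ are nonproportional roots of the relative root system of $L$. If $L={}^2F_4(q)$, we regard them as roots of the subgroup $S_4(q)$ generated by the eight root groups of order $q$. For a generator $\lambda$ of $\F_q^*$ put
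$$h=h_\beta(\lambda)^2\,h_\alpha(\lambda)^{-\la\alpha,\beta^\vee\ra}\in Q\cap Q^{y^{-1}}.$$
Then $\alpha(h)=1$ and $\beta(h)=\lambda^j\neq1$, where $j=4-\la\alpha,\beta^\vee\ra\la\beta,\alpha^\vee\ra\in\{1,2,3,4\}$. So $\bar h=1$, whereas $\overline{h^y}$ is a nonidentity element of odd order fixing $C_2$.

Multiply the elements provided by Lemma~\ref{independent} by $h$. We obtain $x$ such that $a=\bar x$ is an involution fixing $C_1$, and $z=\overline{x^y}$ is any prescribed element of the coset $\overline{h^y}U_2$. Thus $z$ has odd order and fixes $C_2$, and its second fixed point can be prescribed. Choose this point different from $C_1$ and $C_2^a$. Then $\la a,z\ra$ fixes no point, and $a$ does not invert $z$. So $\la a,z\ra$ is nonsolvable, and the sequence $s$ detects $(z,a)$ by Lemma~\ref{even}. Theorem~\ref{main} is proved. \hfill$\Box$

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~{\rm\ref{single}}]
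Let $\mathcal U=\{u^{(1)},\dots,u^{(k)}\}$, and let $f_i\in Z'$ be the word iterated in $u^{(i)}$. Write $f_i$ as a product of commutators of elements of $Z$, and replace $z$ by a new letter $z'$ in the second entry of each commutator. This gives a word $g_i(z,z')$, also involving $x$ and $y$, with $g_i(z,z)=f_i$ and $g_i(z,1)=g_i(1,z')=1$.

Put $K=3k^2$ and $a_i=3k(i-1)$. Define $w_n=u^{(i)}_j$ if $n=jK+a_i$ or $n=jK+a_i+i$, and $w_n=1$ for all other $n$. Two indices of the former kind differ by $i\in\{1,\dots,k\}$ only if they are $jK+a_i$ and $jK+a_i+i$ for some $j$. Hence for all $n\geq k$
$$w_{n+K}=\prod_{i=1}^k g_i(w_n,w_{n+i})\,g_i(w_{n-i},w_n).$$
The sequence $w_n(x,y)$ is eventually trivial if and only if every $u^{(i)}_n(x,y)$ is.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{linear}}]
We use two classical theorems; see \cite{Weh}. By Zassenhaus, solvable linear groups of degree $n$ have derived length at most some $d(n)$. In particular, a linear group $G$ has a largest solvable normal subgroup, and its elements are $\mathcal U$-Engel. Conversely, let $y$ be $\mathcal U$-Engel, and let $H\leq G$ be a finitely generated subgroup containing $y$. By Mal'cev, $H$ is residually a finite linear group of degree $n$. By Theorem~\ref{main}, $\la y^H\ra$ is solvable of derived length at most $d(n)$. Hence the same holds for $\la y^G\ra$.
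\end{proof}

\section{Proof of Theorem~\ref{pi}}

On an abelian group, an Engel-like sequence has the form $u_n=(x^ay^b)^{c^n}$ for fixed integers $a,b,c$. All elements of a group of prime order $r$ are $u$-Engel if and only if $r$ divides $c\cdot\gcd(a,b)$. So if $\mathcal U$ exists, then $\pi$ is finite or contains all primes. In the latter case the trivial sequence works.

Let $\pi$ be finite. We shall find finitely many words $v_i$ in the normal closure of $y$ in $F$ with this property: if $y\notin\Oo_\pi(G)$, then some value $v_i(x,y)$ is not a $\pi$-element. This proves the last assertion of the theorem. The sequences $u_0=v_i$, $u_{n+1}=u_n^N$, where $N$ is the product of the primes in $\pi$, then form the set $\mathcal U$.

We include the words $y$ and $[x,y]$, and may assume that $\Oo_\pi(G)=1$ and that $y\neq1$ is a $\pi$-element. Then $y$ does not centralize the generalized Fitting subgroup. If $y$ does not centralize the Fitting subgroup, or moves a component, then some $[x,y]$ is not a $\pi$-element. Otherwise $y$ acts nontrivially on an invariant nonabelian simple section $L$ which is not a $\pi$-group. By Lemma~\ref{GK}, any finite set of such groups $L$ is handled by finitely many words.

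By the classification there are only finitely many simple $\pi$-groups. Let $M$ be an upper bound for their orders. We may assume that $L$ is large, and apply Lemma~\ref{red}. In its case (2) the word $[x,y]$ suffices. So let $(L,y)$ be a minimal pair with $|L|$ sufficiently large. Fix an odd prime $r\notin\pi$.

\smallskip
{\it Alternating groups.} By minimality $y$ has no fixed points. Hence for large degree there is an $r$-cycle $x$ whose support is disjoint from that of $x^y$. Then $[x,y]$ has order~$r$.

\smallskip
{\it Groups of rank one.} Here minimality is not needed. Suppose that $p\in\pi$, so that $q=p^e$ with $e$ large. In the notation of (\ref{nu}), for a generator $x$ of $T(P,Q)$ we have $[x,y]\in x^{-1-p^i}U_Q$. By Zsigmondy's theorem, choose a primitive prime divisor $\ell$ of $p^e-1$ if $2i\ne e$, and of $p^{e/2}-1$ if $2i=e$. Then $\ell$ divides the order of $x$ and does not divide $1+p^i$. So $\ell$ divides the order of $[x,y]$. As $\ell>e/2$, we have $\ell\notin\pi$.

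Suppose that $p\notin\pi$. If $y^2\neq1$, use the word $[x,x^y]$ and (\ref{borel}). Let $y^2=1$; then $2\in\pi$, so $p$ is odd. If $y$ fixes a point $P$, it fixes a second one, because the number of points is even. So $y$ does not centralize $U_P$, and some $[x,y]$ is a nonidentity $p$-element. If $y$ fixes no point, then $C_L(y)$ has order prime to $p$. This forces $L=L_2(q)$ and $y\in\PGL_2(q)$ \cite[Table~4.5.1, Proposition~4.9.1]{GLS3}. Then $y$ inverts maximal tori of $\PGL_2(q)$ of both kinds, so $[x,y]$ attains both orders $(q-1)/2$ and $(q+1)/2$. By St\o rmer's theorem (see \cite{Lehmer}), two sufficiently large consecutive integers cannot both be $\pi$-numbers.

\smallskip
{\it Groups of higher rank.} In case (2) of Lemma~\ref{dichotomy}, substitute $y^2$ for $y$ in the words found for rank one. So let $y$ be elliptic. Apply Lemma~\ref{free}(1) if $q$ is large, and Lemma~\ref{free}(2) with $m=r$ if the rank is large. In both cases we get a free residue for which $\la U_1,U_2\ra$ is a group $L_n(q')$ that is not a $\pi$-group.

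By Sourour's theorem \cite{Sourour}, every nonscalar matrix of determinant $1$ is similar to a product of a lower and an upper unitriangular matrix. So some element of $U_1U_2$ is not a $\pi$-element. By Lemma~\ref{independent} it is the image of $x^{-1}x^y=[x,y]$ for some $x\in L$. \hfill$\Box$

\end{document}
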